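# Primitive groups containing a permutation with at most four cycles: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guest, Morris, Praeger and Spiga classified the finite primitive groups containing a permutation with at most four cycles. Starting from the same theorem on element orders as they do, we give a shorter proof that needs no computer. We count cycles exactly, instead of estimating and then searching the groups that survive. The proof also corrects the tables in the arXiv version of their paper.

## 1. Introduction

The *type* of a permutation is the list of its cycle lengths, including fixed points. Call a permutation, or its type, *short* if it has at most four cycles.

Primitive groups containing a permutation with one cycle were classified by Feit [6], and those with two cycles by Müller [13]. Guest, Morris, Praeger and Spiga [8, Theorem 1.1] treated all short permutations. I know of no other proof of their theorem. All references to [8] are to the arXiv version of July 2013.

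A short permutation of degree $n$ has order at least $n/4$. The proof in [8] therefore starts from the following result, which depends on the classification of finite simple groups. So does ours. We write $L_d(q)$ and $U_d(q)$ for $\mathrm{PSL}_d(q)$ and $\mathrm{PSU}_d(q)$.

**Theorem A** ([9, Theorem 1.3 and Table 2], with the O'Nan–Scott types spelled out). *Let $G$ be primitive of degree $n$, with nonabelian socle and an element of order at least $n/4$. Then either $\operatorname{soc}G=A_5^2$ in diagonal action of degree $60$, or $T^\ell=\operatorname{soc}G\le G\le H\wr S_\ell$ in product action on $\Delta^\ell$. In the second case $\ell\ge1$, the group $H$ is almost simple and primitive on $\Delta$ with socle $T$, and one of the following holds.*

1. *$T$ is an alternating group acting on $k$-subsets.*
2. *$T=L_d(q)$ acting on points or hyperplanes.*
3. *$T$ is one of the groups in Table 5 below.*

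Theorem A says nothing about cycle lengths. To find them, [8] treats subsets, projective spaces and wreath products by successive estimates, and each of these three arguments ends in a machine search. The groups in case 3, with all their product actions, are also searched by machine.

**What is new.** We replace those arguments by three exact counts.

* Differences modulo a cycle length determine the cycles on pairs. This settles subsets and all product actions (Section 3).
* The cycles of a projective linear map are sorted by the divisors of its minimal polynomial. A short map allows at most five divisors (Section 4).
* Hilbert's Theorem 90 gives the number of fixed points of every power of a semilinear map (Section 5).

For the finite list in case 3, a divisibility test and Atlas data [1] suffice. We use no result of [8], and we do not need the bounds on $\ell$ from [9].

The use of modules to count cycles of linear maps goes back to Elspas [5]; see also [7]. The formula in Section 5 is an elementary case of Shintani descent; see [11]. Descent appears in [8] too, through Lang's theorem, but only to bound element orders.

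**Corrections.** The tables of [8] need two changes.

* The condition "$qd_1d_2$ even" in line 7 of its Table 2 must be deleted. For example, $\operatorname{diag}(1,\omega)$ with $\omega$ primitive has type $(1,1,q-1)$ for every $q$. The family is already quoted without this condition in [4].
* The three rows marked $*$ in Table 3 below must be added.

I have not compared the tables in the journal version of [8], and claim no priority for these corrections.

## 2. The theorem

**Theorem.** *Let $G$ be a finite primitive group and let $g\in G$ be short. Then one of the following holds.*

1. *$\operatorname{soc}G=A_m^\ell$ in its natural product action of degree $m^\ell$, with $m\ge5$ and $\ell\le3$. For $\ell\ge2$, the type of $g$ is in Table 1.*
2. *$\operatorname{soc}G=L_d(q)^\ell$ in its natural product action of degree $m^\ell$, with $m=(q^d-1)/(q-1)\ge6$ and $\ell\le2$. The type of $g$ is in Table 2.*
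3. *$\operatorname{soc}G=T^\ell$, the degree is $m^\ell$, and $T,m,\ell$ and the type are in Table 3. Or $\operatorname{soc}G=A_5^2$, the degree is $60$, and the type is $(15,15,15,15)$.*
4. *$\operatorname{soc}G$ is elementary abelian, and $g$ and $G$ are as described in [10].*

*Every type allowed in parts 1–3 occurs in some primitive group with the stated socle and degree.*

Part 4 is only a cross-reference in [8], and it remains one here. The relevant results are Theorems 1.5 and 1.6 in the current arXiv numbering of [10]. We treat $\mathrm{P\Gamma L}_2(4)=S_5$ under part 1.

**Table 1.** Short types in $H\wr S_\ell$, where $H$ has degree $m\ge5$. For $H=S_m$, every required type is available.

| Row | $\ell$ | Types required in $H$ | Condition | Resulting type |
|---|---|---|---|---|
| W1 | 2 | $(m)$, $(k_1,\dots,k_s)$ | $\sum_i\gcd(m,k_i)\le4$ | $\gcd(m,k_i)$ parts $\operatorname{lcm}(m,k_i)$ for each $i$ |
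| W2 | 2 | $(a,a')$, $(b,b')$ | $\gcd(aa',bb')=1$ | $(ab,ab',a'b,a'b')$ |
| W3 | 3 | $(m)$, $(a,a')$, $(b,b')$ | $m,aa',bb'$ pairwise coprime | $(mab,mab',ma'b,ma'b')$ |
| W4 | 2 | $(m)$ | $m=5,6,7,8$ | (5,10,10), (12,12,12), (7,14,14,14), (16,16,16,16), respectively |
| W5 | 2 | (1,4) or (2,3) | $m=5$ | (1,8,8,8) or (3,4,6,12), respectively |
| W6 | 3 | (5), and (1,4) or (2,3) | $m=5$ | (5,40,40,40) or (15,20,30,60), respectively |

Write $[d]_q=(q^d-1)/(q-1)$.

**Table 2.** Projective types. Here $m=[d]_q$ and $d=d_1+d_2$ with $d_1,d_2$ positive and coprime. We put $a_i=[d_i]_q$ and $c=(q-1)a_1a_2$.

| Row | $\ell$ | Type | Condition |
|---|---|---|---|
| P1 | 1 | $s$ parts $m/s$ | $s\le4$, $s$ divides $m$ |
| P2 | 1 | $(a_1,a_2,c)$ | |
| P3 | 1 | $(a_1,a_2,c/2,c/2)$ | $qd_1d_2$ odd |
| P4 | 1 | $(1,q)$ | $d=2$, $q$ prime |
| P5 | 2 | $(ma_1,ma_2,mc)$ | $\gcd(d,q-1)=1$ |
| P6 | 2 | $(ma_1,ma_2,mc/2,mc/2)$ | $\gcd(d,q-1)=2$ |
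| P7 | 2 | $(m,mq)$ and $(m/2,m/2,mq/2,mq/2)$ | $d=2$, $q$ prime |

Table 2 also contains the following isolated types.

| $(d,q)$ | $\ell=1$ | $\ell=2$ |
|---|---|---|
| (2,5) | | (12,12,12) |
| (2,7) | | (16,16,16,16) |
| (2,8) | (1,2,6) | |
| (2,9) | (2,8), (1,3,6), (2,4,4), (1,3,3,3) | (10,30,30,30) |
| (2,16) | (1,8,8), (2,3,12), (2,5,10) | (17,136,136), (34,51,204), (34,85,170) |
| (2,25) | (2,12,12), (1,5,10,10) | |
| (2,27) | (4,12,12), (1,9,9,9) | (28,252,252,252) |
| (2,32) | (3,15,15) | |
| (2,49) | (2,16,16,16) | |
| (3,2) | (1,2,4) | (7,14,28), (7,14,14,14) |
| (3,4) | (7,14), (1,4,8,8) | (21,84,168,168) |
| (3,9) | (13,26,26,26) | |
| (4,2) | (3,6,6) | |
| (4,3) | (4,12,12,12) | |
| (4,4) | (10,15,30,30) | |

**Table 3.** The remaining actions.

| $T$ | $m$ | $\ell=1$ | $\ell=2$ |
|---|---|---|---|
| $A_5$ | 10 | (5,5), (2,4,4), (1,3,6), (1,3,3,3) | |
| $A_6$ | 15 | (5,5,5), (3,6,6) | |
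| $A_7$ | 15 | (5,5,5), (3,6,6), (1,7,7) | |
| $A_7$ | 21 | (7,7,7), (3,6,6,6), (1,5,5,10), (2,3,4,12) | |
| $A_8$ | 28 | (7,7,7,7), (4,8,8,8), (3,5,5,15) | |
| $A_8$ | 35 | (5,15,15) | |
| $A_9$ | 36 | (9,9,9,9) | |
| $M_{11}$ | 11 | (11), (1,5,5), (2,3,6), (1,2,8) | (11,55,55), (22,33,66), (11,22,88) |
| $M_{11}$ | 12 | (1,11), (4,8), (2,2,4,4), (1,1,5,5), (1,2,3,6) | (4,8,44,88) |
| $M_{12}$ | 12 | (1,11), (2,10), (4,8), (6,6), (3,3,3,3), (2,2,4,4), (1,1,5,5), (1,2,3,6), (1,1,2,8) | (2,10,22,110), (4,8,44,88), (6,6,66,66) |
| $M_{22}$ | 22 | (11,11), (4,6,12), (1,7,14), (2,10,10), (1,7,7,7), (2,4,8,8) | |
| $M_{23}$ | 23 | (23), (1,11,11), (2,7,14), (3,5,15) | (23,253,253), (46,161,322), (69,115,345) |
| $M_{24}$ | 24 | (1,23), (3,21), (12,12), (6,6,6,6), (2,2,10,10), (1,1,11,11), (1,2,7,14), (1,3,5,15), (2,4,6,12) | (3,21,69,483), (12,12,276,276) |
| $L_2(7)$ $*$ | 21 | (7,7,7), (3,6,6,6), (1,4,8,8) | |
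| $L_2(7)$ $*$ | 28 | (7,7,7,7), (4,8,8,8) | |
| $L_2(8)$ | 28 | (7,7,7,7), (1,9,9,9) | |
| $L_2(8)$ | 36 | (9,9,9,9) | |
| $L_2(11)$ | 11 | (11), (1,5,5), (2,3,6) | (11,55,55), (22,33,66) |
| $L_2(16)$ | 68 | (17,17,17,17) | |
| $L_2(19)$ | 57 | (19,19,19) | |
| $L_3(3)$ $*$ | 52 | (13,13,13,13) | |
| $L_4(3)$ | 130 | (10,40,40,40) | |
| $U_3(3)$ | 28 | (7,7,7,7), (4,8,8,8), (1,3,12,12) | |
| $U_3(3)$ | 36 | (6,6,12,12) | |
| $U_3(5)$ | 50 | (5,5,20,20) | |
| $U_4(3)$ | 112 | (28,28,28,28) | |
| $\mathrm{Sp}_6(2)$ | 28 | (7,7,7,7), (4,8,8,8), (3,5,5,15), (1,9,9,9), (1,3,12,12) | |
| $\mathrm{Sp}_6(2)$ | 36 | (9,9,9,9), (6,6,12,12), (1,5,15,15) | |
| $\mathrm{PSp}_4(3)$ | 27 | (9,9,9), (3,12,12) | |
| $\mathrm{PSp}_4(3)$ | 36 | (9,9,9,9), (6,6,12,12) | |
| $\mathrm{PSp}_4(3)$ | 40 | (10,10,10,10), (4,12,12,12) | |

We use three elementary facts throughout.

* **Fixed points.** The number $\operatorname{fix}(g^k)$ is the sum of the cycle lengths of $g$ that divide $k$. So these numbers determine the type.
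* **Product rule.** An $a$-cycle and a $b$-cycle act on the product of their supports with $\gcd(a,b)$ cycles of length $\operatorname{lcm}(a,b)$.
* **Divisor test.** If $g$ is short, of order $t$ and degree $m$, then $m$ is a sum of at most four divisors of $t$. If $m>3t$, the type must be $(m-3t,t,t,t)$, because two proper divisors of $t$ sum to at most $t$.

## 3. Subsets and product actions

**Lemma 1.** *Let $h\in\operatorname{Sym}(\Delta)$. Consider its action on $2$-subsets, and the map $\tau:(x,y)\mapsto(y,x^h)$ on $\Delta^2$. Their cycles are as follows.*

| Source | On 2-subsets | For $\tau$ |
|---|---|---|
| one $k$-cycle of $h$ | $\lfloor k/2\rfloor$ cycles of length $k$, except that one has length $k/2$ if $k$ is even | $\lceil k/2\rceil$ cycles of length $2k$, except that one has length $k$ if $k$ is odd |
| two cycles of $h$, of lengths $k,k'$ | $\gcd(k,k')$ cycles of length $\operatorname{lcm}(k,k')$ | $\gcd(k,k')$ cycles of length $2\operatorname{lcm}(k,k')$ |

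*Proof.* Identify a $k$-cycle with $x\mapsto x+1$ on $\mathbb Z/k$. Its cycles on $2$-subsets are indexed by $\pm(y-x)$. The cycles of $\tau^2=(h,h)$ on $(\mathbb Z/k)^2$ are indexed by $\delta=y-x$, and $\tau$ permutes them by $\delta\mapsto1-\delta$. This gives the first row. The second follows from the product rule, since $\tau$ interchanges $X\times Y$ and $Y\times X$ for distinct cycles $X,Y$. ∎

Suppose $h$ has type $(k_1,\dots,k_s)$, and put $\Gamma=\sum_{i<j}\gcd(k_i,k_j)$. The two numbers of cycles are then
$$\Gamma+\sum_i\lfloor k_i/2\rfloor\qquad\text{and}\qquad\Gamma+\sum_i\lceil k_i/2\rceil.\tag{1}$$

**Proposition 2.** *Suppose $h\in S_v$ is short on $k$-subsets, where $2\le k<v/2$. Then $k=2$ and $v\le9$. The possible types are exactly those listed for $A_v$, $m=\binom v2$, $\ell=1$ in Table 3.*

*Proof.* Suppose the first number in (1) is at most $4$. Then $s\le3$, and $v\le9,8,5$ for $s=1,2,3$, respectively. The solutions with $v\ge5$ are the $v$-cycles with $v\le9$, and
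$$(1,4),\ (2,3),\ (1,1,3),\ (1,5),\ (1,6),\ (2,5),\ (3,4),\ (1,7),\ (3,5).$$
Lemma 1 gives their types on pairs.

Let $k\ge3$, so $v\ge7$. By Livingstone and Wagner [12], the number of orbits of a permutation group on $j$-subsets is nondecreasing for $j\le v/2$. So $h$ is in the list above and is short on triples. The divisor test for $35$, $56$ or $84$ triples leaves only $(2,5)$, with type $(5,10,10,10)$ on triples. But then $h^5$ is a transposition, which fixes $15$ triples rather than $5$. ∎

**Proposition 3.** *Let $H\le\operatorname{Sym}(\Delta)$, with $m=|\Delta|\ge5$, and let $\ell\ge2$. The short types of $H\wr S_\ell$ on $\Delta^\ell$ are exactly those given by Table 1.*

*Proof.* An element $g$ acts as a direct product of factors, one for each cycle of its image in $S_\ell$. After conjugation by $H^\ell$, a cycle of length $u$ gives a factor
$$(x_1,\dots,x_u)\mapsto(x_2,\dots,x_u,x_1^h),\qquad h\in H.$$
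Every such product lies in $H\wr S_\ell$. The number of cycles of $g$ is at least the product of the numbers for its factors. Let $g$ be short. At most one factor is an $m$-cycle, since two would give at least $m$ cycles.

Suppose a factor has $u\ge3$. The set of $h$-cycles met by the coordinates of a point is invariant, so $h$ has at most two cycles. If $X$ is a $k$-cycle of $h$, then $X^u$ splits into at least $k^u/(uk)\ge k^2/3$ cycles. If $h$ has one cycle, this exceeds $4$. If $h$ has two, the longer gives at least three cycles, the shorter gives another, and the mixed points give a fifth. Hence $u\le2$.

Suppose a factor has $u=2$. The second number in (1) is at most $4$ only for $h$ of type $(5)$, $(6)$, $(7)$, $(8)$, $(1,4)$ or $(2,3)$. Lemma 1 gives W4 and W5. These types have at least three parts, so the only possible further factor is a single $m$-cycle. The product rule excludes this for W4, and turns W5 into W6.

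Finally, suppose $u=1$ for every factor. At most one factor is an $m$-cycle and at most two are not. The product rule gives W1–W3. ∎

## 4. Projective linear maps

In this section and the next, $V=\mathbb F_q^d$ has characteristic $p$, and groups act on its $m=[d]_q\ge6$ projective points. The action on hyperplanes is permutation isomorphic to this one.

**Proposition 4.** *The short types in $\mathrm{PGL}_d(q)$ are exactly P1–P4, together with $(1,3,3,3)$, $(1,2,4)$, $(3,6,6)$ and $(4,12,12,12)$ for $(d,q)=(2,9)$, $(3,2)$, $(4,2)$ and $(4,3)$, respectively.*

*Proof.* Let $g$ be short. Make $V$ an $\mathbb F_q[x]$-module, with $x$ acting as a lift of $g$. Points in the same cycle generate the same submodule.

First, $V$ is cyclic. Otherwise it contains a submodule $W\cong S\oplus S$ with $S$ simple, and $W$ has $|S|+1\ge3$ simple submodules. If $W=V$, then $|S|\le3$ and so $m\le4$. If $W\ne V$, the points outside $W$ span the noncyclic module $V$, so they form at least two more cycles. Both are impossible.

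Thus $V=\mathbb F_q[x]/(\mu)$. For each monic divisor $\nu\ne1$ of $\mu$, there is one submodule isomorphic to $\mathbb F_q[x]/(\nu)$. The points generating it form a copy of the abelian group
$$U_\nu=(\mathbb F_q[x]/(\nu))^\times/\mathbb F_q^\times,$$
on which $g$ acts as multiplication by $x$. Therefore

> each monic divisor $\nu\neq1$ of $\mu$ contributes exactly $|U_\nu:\langle x\rangle|$ cycles, all of the same length.

So $\mu$ has at most five monic divisors. Hence $\mu=f^a$ or $\mu=f_1f_2$, where $f$ and $f_1\ne f_2$ are irreducible.

**Case $\mu=f^a$.** Put $k=\deg f$ and $Q=q^k$. Let $x$ have order $t$ and index $s$ in $U_f$, so $st=[k]_q$. Then $f$ divides $x^t-\lambda$ for some $\lambda\in\mathbb F_q^\times$. It does so exactly once, because $p\nmid t$. It follows that $x$ has order $tp^{\lceil\log_pi\rceil}$ in $U_{f^i}$. Thus $f^i$ contributes
$$sQ^{i-1}/p^{\lceil\log_pi\rceil}$$
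cycles.

* If $a=1$, we get P1.
* If $a=2$, then $s(1+Q/p)\le4$. So $Q\in\{p,4,9\}$ and $s=1$. This gives P4, $(1,3,3,3)$, $(3,6,6)$ and $(4,12,12,12)$.
* If $a\ge3$, then $Q=2$, since otherwise $f^3$ alone contributes at least three cycles. Now $f,f^2,f^3$ give $(1,2,4)$, and $f^4$ would add two cycles.

Powers of a Singer cycle realise P1. Taking $f$ primitive realises the other types.

**Case $\mu=f_1f_2$.** Put $d_i=\deg f_i$, $a_i=[d_i]_q$ and $c=(q-1)a_1a_2$. The group
$$U=U_\mu=(\mathbb F_{q^{d_1}}^\times\times\mathbb F_{q^{d_2}}^\times)/\mathbb F_q^\times$$
has order $c$ and maps onto $U_{f_1}\times U_{f_2}$. Let $x$ have index $s_i$ in $U_{f_i}$ and index $s$ in $U$. Since $s\ge s_1s_2$ and $s_1+s_2+s\le4$, we have $s_1=s_2=1$ and $s\le2$. Also
$$[\gcd(d_1,d_2)]_q=\gcd(a_1,a_2)\le s,$$
so $d_1$ and $d_2$ are coprime.

For coprime $d_1,d_2$, the group $U$ is cyclic, because it has cyclic subgroups of the coprime indices $a_1$ and $a_2$. Multiplication by a generator has type P2. A subgroup of index $2$ exists and maps onto both $U_{f_i}$ exactly when $c$ is even and $a_1,a_2$ are odd. This means that $qd_1d_2$ is odd, and a generator of that subgroup has type P3. ∎

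## 5. Semilinear maps

Let $g$ be induced by a $\sigma$-semilinear map $A$, where $\sigma$ has order $e\ge2$. Write $q=r^e$.

**Lemma 5.** *There is an element $b\in\mathrm{PGL}_d(r)$, of order $t\le[d]_r$, such that $|g|=et$ and, for every $k\ge1$,*
$$\operatorname{fix}(g^k)=\operatorname{fix}\bigl(b^{k/j}\text{ on }\mathrm{PG}_{d-1}(r^j)\bigr),\qquad j=\gcd(k,e).\tag{2}$$
*Every $b$ represented by a cyclic matrix arises from some $g$.*

*Proof.* The linear map $B=A^e$ commutes with $A$, so its matrix is similar to its image under $\sigma$. Hence its rational canonical form $B_0$ has entries in $\mathbb F_r$. Let $b$ be the image of $B_0$. Then $|g|=et$, and $t\le[d]_r$ because $|\mathbb F_r[B_0]|\le r^d$.

Put $C=A^k$ and $K=\mathbb F_{r^j}$, and let $N$ be the norm from $\mathbb F_q$ to $K$. If $Cv=\alpha v$, then $B^{k/j}v=C^{e/j}v=N(\alpha)v$. So every fixed point of $g^k$ lies in an eigenspace $E$ of $B^{k/j}$ whose eigenvalue $\lambda$ is in $K$.

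Given such an $E$, choose $\alpha$ with $N(\alpha)=\lambda$. Then $(\alpha^{-1}C)^{e/j}=1$ on $E$. By Galois descent, $E=W\otimes_K\mathbb F_q$, where $W$ consists of the vectors in $E$ fixed by $\alpha^{-1}C$. If $0\ne v\in E$ and $\alpha^{-1}Cv=\beta v$, then $N(\beta)=1$. By Hilbert's Theorem 90, a nonzero multiple of $v$ lies in $W$. So $g^k$ fixes exactly $[\dim E]_{r^j}$ points of $E$. Summing over $\lambda$ proves (2).

For the converse, let $B_0$ be cyclic, $R=\mathbb F_r[B_0]$ and $R'=R\otimes_{\mathbb F_r}\mathbb F_q$. The norm $R'^\times\to R^\times$ is onto. Indeed, modulo the radical this follows from surjectivity of norms of finite fields, and on each layer of the radical from surjectivity of the trace. Choose $a\in R'$ of norm $B_0$, and let $A(v)=av^\sigma$ on $V=R'$. ∎

**Proposition 6.** *The short types in $\mathrm{P\Gamma L}_d(q)$ are exactly those in Table 2 with $\ell=1$.*

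*Proof.* By Proposition 4, it remains to consider short $g$ as in Lemma 5.

**Case $d=e=2$.** Here $r\ge3$. If $t=1$, then $g$ fixes $r+1\ge4$ points and is not short. So let $t>1$.

Suppose $b$ fixes $z$ points of $\mathrm{PG}_1(r)$. For $z=0,1,2$ we have, respectively, $t\mid r+1$, $t=p$, and $t\mid r-1$. By (2), the corresponding type of $g$ on the fixed set $Z$ of $g^2$ is $(2)$, $(1)$ or $(1,1)$.

All nontrivial powers of $b$ have the same fixed points. So by (2), all cycles outside $Z$ have length $2t$, except that for odd $t$ there are $r+1-z$ points in $t$-cycles. The number of cycles outside $Z$ is therefore as follows.

| $z$ | $t$ even | $t$ odd | Must be at most | Solutions $(r,t)$ |
|---|---|---|---|---|
| 0 | $(r^2-1)/(2t)$ | $r(r+1)/(2t)$ | 3 | (3,2), (3,4), (4,5), (5,6), (7,8) |
| 1 | $r^2/4$ | $r(r+1)/(2t)$ | 3 | (3,3), (5,5) |
| 2 | $(r^2-1)/(2t)$ | $(r-1)(r+2)/(2t)$ | 2 | (3,2) |

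In order, the types are (2,4,4), (2,8), (2,5,10), (2,12,12), (2,16,16,16), (1,3,6), (1,5,10,10) and (1,1,4,4). The last belongs to P3.

**All other cases.** We have
$$q^{d-1}<m\le4et\le4e[d]_r<8er^{d-1},$$
so $r^{(e-1)(d-1)}<8e$. The solutions $(d,r,e)$ are the nine triples in Table 4, together with $(2,4,3)$ and $(2,3,4)$. The last two violate $m\le4e[d]_r$.

Table 4 applies (2) to every element order $t\ge m/(4e)$ of $\mathrm{PGL}_d(r)$. In each row $b$ is a Singer cycle or a single unipotent Jordan block, except for the identity and the element of order $3$ in $\mathrm{GL}_3(2)$.

**Table 4.** The third column gives the nonzero values $k:\operatorname{fix}(g^k)$ for proper divisors $k$ of $et$. Short types are in bold.

| $(d,r,e)$ | $t$ | Fixed points | Type |
|---|---|---|---|
| (2,2,3) | 1 | 1:3 | (1,1,1,3,3) |
| | 2 | 1:1, 2:3, 3:1 | **(1,2,6)** |
| | 3 | none | **(9)** |
| (2,2,4) | 2 | 1:1, 2:1, 4:1 | **(1,8,8)** |
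| | 3 | 2:2, 3:3, 4:2, 6:5 | **(2,3,12)** |
| (2,2,5) | 2 | 1:1, 2:3, 5:1 | (1,2,10,10,10) |
| | 3 | 3:3 | **(3,15,15)** |
| (2,2,6) | 3 | 2:2, 6:2, 9:9 | (2,9,18,18,18) |
| (2,3,3) | 3 | 1:1, 3:1 | **(1,9,9,9)** |
| | 4 | 4:4 | **(4,12,12)** |
| (3,2,2) | 3 | 1:1, 2:3, 3:7 | (1,2,3,3,6,6) |
| | 4 | 1:1, 2:1, 4:5 | **(1,4,8,8)** |
| | 7 | 7:7 | **(7,14)** |
| (3,2,3) | 7 | 3:3, 7:7 | (3,7,21,21,21) |
| (3,3,2) | 13 | 13:13 | **(13,26,26,26)** |
| (4,2,2) | 15 | 10:10, 15:15 | **(10,15,30,30)** |

In both cases, every $b$ giving a short type is represented by a cyclic matrix. So all these types occur. ∎

## 6. The finite list

Let $H$ be almost simple and primitive of degree $m$, with socle $T$ as in case 3 of Theorem A. We take element orders, maximal subgroups and permutation characters from the Atlas [1]. The primitive degrees are also in [2, Appendix B]. That list covers $L_2(49)$, whose outer element orders are bounded by Lemma 5.

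**Table 5.** Here $M$ is the largest element order in $\operatorname{Aut}T$. We list the primitive degrees $m\le4M$, omitting the actions already treated, up to isomorphism, as actions on subsets or projective points.

| $T$ | $M$ | $m$ | $T$ | $M$ | $m$ | $T$ | $M$ | $m$ |
|---|---|---|---|---|---|---|---|---|
| $A_5$ | 6 | none | $M_{24}$ | 23 | 24 | $L_3(3)$ | 13 | 52 |
| $A_6$ | 10 | 36 | $HS$ | 30 | 100 | $L_3(4)$ | 21 | 56 |
| $A_7$ | 12 | 15 | $L_2(7)$ | 8 | 21, 28 | $L_4(3)$ | 40 | 117, 130 |
| $A_8$ | 15 | 35 | $L_2(8)$ | 9 | 28, 36 | $U_3(3)$ | 12 | 28, 36 |
| $A_9$ | 20 | none | $L_2(11)$ | 12 | 11 | $U_3(5)$ | 30 | 50 |
| $M_{11}$ | 11 | 11, 12 | $L_2(16)$ | 17 | 68 | $U_4(3)$ | 28 | 112 |
| $M_{12}$ | 12 | 12 | $L_2(19)$ | 20 | 57 | $\mathrm{Sp}_6(2)$ | 15 | 28, 36 |
| $M_{22}$ | 14 | 22 | $L_2(25)$ | 26 | 65 | $\mathrm{Sp}_8(2)$ | 30 | 120 |
| $M_{23}$ | 23 | 23 | $L_2(49)$ | 50 | 175 | $\mathrm{PSp}_4(3)$ | 12 | 27, 36, 40, 45 |

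**Proposition 7.** *As $H$ varies, the short types in these actions are exactly those in Table 3 with $\ell=1$.*

*Proof.* Let $g\in H$ be short, of order $t\ge m/4$.

**(a) Actions with no short element.**

* For $(A_6,36)$, $(\mathrm{PSp}_4(3),45)$ and $(L_4(3),117)$, we have $t=10,12,40$, respectively. The divisor test fails.
* For $L_2(r^2)$ with $r=5,7$, we have $H\le\mathrm{P\Sigma L}_2(r^2)$. Lemma 5 gives $t\le\max\{(r^2+1)/2,\,2(r+1)\}<m/4$.
* For $(L_3(4),56)$, we have $H\le T.2^2$ and $t=14$. For $(HS,100)$, we have $t=30$. In both cases the divisor test makes $g^{t/2}$ fixed-point-free. But this involution fixes $14$ or $30$ points, respectively.
* The group $\mathrm{Sp}_8(2)$ acts on the $120$ quadratic forms of minus type. Here $t=30$ and $g$ must be semiregular. An element of odd order with a nonzero fixed vector fixes forms of both types, since its fixed space is an orthogonal direct summand. Thus all eigenvalues of $g^2$ have order $15$. Being closed under squaring and inversion, they are the eight distinct primitive 15th roots of unity. So the centraliser of $g^2$ has odd order, although it contains $g$.

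**(b) Actions where the order forces the type.** The possible orders are:

* $t=7,8$ for $(L_2(7),28)$;
* $t=7,9$ for $(L_2(8),28)$, and $t=9$ for $(L_2(8),36)$;
* $t=17,19,13$ for $(L_2(16),68)$, $(L_2(19),57)$, $(L_3(3),52)$, respectively, noting that $H=T$ for $L_2(19)$;
* $t=40$ for $(L_4(3),130)$, and $t=28$ for $(U_4(3),112)$;
* $t=10,12$ for $(\mathrm{PSp}_4(3),40)$.

In each case the divisor test leaves only the type in Table 3. These types occur, for the following reasons.

* The prime values of $t$ do not divide the order of a point stabiliser.
* The actions $(L_2(7),28)$ and $(L_2(8),36)$ are on pairs of projective points, so Lemma 1 applies to a Singer cycle.
* In $(L_2(8),28)$, an element of order $3$ lies in exactly one stabiliser $D_{18}$.
* A Singer cycle of $\mathrm{PGL}_4(3)$ is transitive on the ten lines that are $\mathbb F_9$-subspaces of $\mathbb F_{81}$, and semiregular on the other lines.
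* In $\mathrm{PGU}_4(3)$, take $g=\operatorname{diag}(y,1)$, where $y$ generates a Singer subgroup of $\mathrm{GU}_3(3)$. Neither $g^4$ nor the reflection $g^{14}$ fixes a totally isotropic line.
* The group $\mathrm{PGSp}_4(3)$ contains a subgroup of order $10$ of a Singer group of $\mathrm{PGL}_4(3)$. It also contains the product of a scalar of order $8$ and a unitary transvection on $\mathbb F_9^2$. Section 4 gives their types on the $40$ points.

**(c) Mathieu groups and $L_2(11)$.** The rows for $M_{11}$, $M_{12}$ and $M_{24}$ are the short entries in their classical lists of cycle types, as given by their permutation characters in [1]. The only other types in $M_{24}$ with at most six parts are (4,4,4,4,4,4), (1,1,1,7,7,7) and (1,1,2,4,8,8). Deleting a fixed point gives the row for $M_{23}$, and deleting an invariant pair gives the row for $M_{22}.2$. The subgroup $L_2(11)<M_{11}$ has elements of orders $5$, $6$ and $11$, but none of order $8$.

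**(d) Four further actions.**

* $(A_7,15)$ lies in $L_4(2)\cong A_8$, whose short types are (15), (5,5,5), (1,7,7) and (3,6,6). Their types on eight letters are (3,5), (1,1,1,5), (1,7) and (1,2,2,3). Exactly the last three occur in $A_7$.
* $(A_8,35)$ is the action on partitions into two $4$-sets, and $t\in\{10,12,15\}$. The divisor test excludes $12$. It also excludes $10$, since a transposition fixes $15$ partitions rather than $5$. A $3$-cycle fixes five partitions and a $5$-cycle fixes none, so $t=15$ gives (5,15,15).
* $(L_2(7),21)$ is the action of $\mathrm{PGL}_2(7)$ on the involutions of $T$. Elements of order $3$ or $7$ fix none, and those of order $4$ or $8$ fix one. Inner involutions fix five, and outer involutions fix three. Thus $t=6,7,8$ give (3,6,6,6), (7,7,7), (1,4,8,8).
* For $(U_3(5),50)$, we have $H\le T.2$ and $t=20$. The elements $g^4,g^5,g^{10}$ fix $0,10,10$ points, which gives (5,5,20,20).

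**(e) Degrees 27, 28 and 36 for $\mathrm{PSp}_4(3)$, $\mathrm{Sp}_6(2)$ and $U_3(3)$.** The group $\mathrm{PSp}_4(3).2=O_6^-(2)$ has five classes of elements of order at least $7$. Its permutation characters give the following types.

| Order | On 27 points | On 36 points |
|---|---|---|
| 8 | (1,2,8,8,8) | not short, as $36>32$ |
| 9 | (9,9,9) | (9,9,9,9) |
| 10 | (2,5,5,5,10) | (1,5,5,5,10,10) |
| 12, inner | (3,12,12) | (6,6,12,12) |
| 12, outer | (1,4,4,6,12) | (2,3,3,4,12,12) |

The group $\mathrm{Sp}_6(2)$ acts on $28$ minus forms and $36$ plus forms. Every element of a symplectic group in characteristic $2$ fixes a quadratic form of one of these two types [3, Theorem 2]. So $g$ lies in $O_6^-(2)$, with orbits $1+27$ and $36$, or in $O_6^+(2)=S_8$, with orbits $28$ and $1+35$. All these actions have been treated, and they give the two rows for $\mathrm{Sp}_6(2)$.

The two actions of $U_3(3).2=G_2(2)$ are restrictions of those of $\mathrm{Sp}_6(2)$. It has no elements of order $9$ or $15$, which leaves the types in Table 3. The stabiliser $\mathrm{PGL}_2(7)<S_8$ of a plus form supplies (7,7,7,7) and (4,8,8,8). For $g\in U_3(3)$ of order $12$, the transvection $g^4$ fixes one isotropic point, and the homologies $g^3,g^6$ fix four. So $g$ has type (1,3,12,12), and hence type (6,6,12,12) on $36$ points by the table above. ∎

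## 7. Proof of the theorem

An abelian socle gives part 4. Otherwise apply Theorem A.

**The diagonal action.** Here $G$ acts on $A_5$ by maps $x\mapsto a^{-1}x^{\pm1}b$, where $a,b\in S_5$ have the same parity. We need $|g|\ge15$. With the minus sign, $g^2$ is $x\mapsto(ba)^{-1}x(ab)$, which has order at most $5$. With the plus sign, $|g|=\operatorname{lcm}(|a|,|b|)$, so $\{|a|,|b|\}=\{3,5\}$. Such an element is semiregular, and has type (15,15,15,15).

**Almost simple groups.** Natural actions of $A_m$ give part 1. Propositions 2, 6 and 7 give all other cases with $\ell=1$.

**Product actions.** For $\ell\ge2$, we substitute the types for $\ell=1$ into Table 1, using Proposition 3. The group $H\wr S_\ell$ is primitive [2, Lemma 2.7A], so this also proves existence. Taking $H=S_m$ gives part 1.

Take $H=\mathrm{P\Gamma L}_d(q)$ with $m\ge6$. In row W1, a type in P1 gives $m$ cycles and is excluded. Since
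$$\gcd(m,a_i)=1,\qquad\gcd(m,c)=\gcd(d,q-1),$$
the types P2 and P3 give exactly P5 and P6. Type P4 gives $(m,mq)$. The isolated types satisfying the condition in W1 are:

* (2,8), (1,3,6) and (1,3,3,3), for $m=10$;
* all three types for $m=17$;
* (1,9,9,9), (1,2,4) and (1,4,8,8).

Their products with $(m)$ are in Table 2. The first is (10,10,40,40), which belongs to P6.

The two-part projective types are $(m/2,m/2)$, $(1,q)$, (2,8) and (7,14). So W2 can only combine $(m/2,m/2)$ with $(1,q)$ or with (2,8). This gives the second type in P7, and (10,10,40,40) again. Neither combination satisfies W3. Row W4 gives the three remaining entries, for $m=6,7,8$. This proves part 2.

In Table 3 we have $m\ge10$, so only W1–W3 apply. An $m$-cycle occurs only for $L_2(11)$ and $M_{11}$ with $m=11$, and for $M_{23}$. There $m$ is prime and no type has two parts. So W3 is impossible, and W1 multiplies each other short type by $m$. Row W2 can only combine (1,11) or (1,23) with a different two-part type of the same group. This gives the last column of Table 3 and completes the proof. ∎
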